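\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\trf}[1]{\langle #1\rangle}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Shoc}{\mathit{Shoc}}
\newcommand{\shoc}{\mathit{shoc}}

\begin{document}
\pagestyle{headings}

\title{On Summarizing Deterministic Acyclic Negotiations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Esparza and Desel showed that two reduction rules, merge and d-shortcut,
summarize every sound deterministic acyclic negotiation in polynomially many
steps. We give a short, self-contained proof, with the original bounds and for
every order of application of the rules. It rests on one observation: the
earliest atom on which two outcomes disagree is unconditionally enabled by one
of them.
\end{abstract}

\section{Introduction}

Negotiations, introduced by Esparza and Desel \cite{ED13}, describe distributed
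systems whose agents repeatedly meet in groups and make a joint choice. A meeting
is called an \emph{atom}. Its \emph{outcome} changes the internal states of the
participants and tells each of them where to go next. A \emph{summary} of a
negotiation is a single atom with the same overall effect. Summaries can be
computed from the state space, but the state space may be exponentially large.

The main theorem of \cite{ED13} (Theorems 5 and 6 there) avoids this cost for
sound deterministic acyclic negotiations. Unless such a negotiation is already a
single atom, one of two syntactic rules applies to it, and polynomially many
applications produce the summary. The difficult part is to show that a rule
applies. The original proof determines the global shape of a negotiation to which
none does. It constructs paths in both directions between two sets of enabled
atoms, and so a cycle, in order to show that every atom with a choice
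unconditionally enables another atom. It chains these atoms to show that every
choice involves all agents, then deduces that all agents always move together,
and finally excludes this case.

We find an applicable rule directly. Sort the atoms topologically, take the last
non-final atom with a choice, and take any two of its outcomes. If they send every
agent to the same place, they can be merged. Otherwise, consider the earliest atom
$m$ on which they disagree. A party of $m$ that is unaffected by the choice could
arrive at $m$ after either outcome, and after one of them it would wait forever.
So one of the two outcomes sends all parties of $m$ straight to $m$, and the
d-shortcut rule applies. This argument (Lemma~\ref{lem:two}) replaces all the
stages listed above. No result from the literature is used.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:rules} states the
rules and verifies that they preserve soundness and summaries.
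Section~\ref{sec:main} contains the new proof, and Section~\ref{sec:conc}
discusses its scope and earlier work.

\section{Negotiations: Syntax and Semantics}
\label{sec:model}

We recall the definitions of \cite{ED13} for the deterministic acyclic case.
Let $A$ be a finite nonempty set of \emph{agents}, each with a set of internal
states. An \emph{atom} $n$ has a nonempty set $P_n\subseteq A$ of \emph{parties}
and a finite nonempty set $R_n$ of \emph{outcomes}. Each $r\in R_n$ has a
\emph{transformer} $\trf{n,r}$, which is a left-total relation on the joint states
of the parties, extended by the identity on the other agents. Hence transformers
of atoms without common parties commute.\footnote{The wording of \cite{ED13} only
forbids a transformer to change the states of non-parties. It must not read them
either, or else the shortcut rule would not preserve summaries. This point has no
bearing on which rules apply, or how often.}

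\begin{definition}
A \emph{deterministic negotiation} $\N=(N,n_0,n_f,\X)$ consists of a finite set
$N$ of atoms, \emph{initial} and \emph{final} atoms $n_0,n_f\in N$ with
$P_{n_0}=P_{n_f}=A$, and a \emph{transition function} $\X$. For $n\neq n_f$,
$a\in P_n$ and $r\in R_n$, the value $\X(n,a,r)$ is an atom with party $a$, and we
say that an \emph{arc} leads from $n$ to this atom. The negotiation is
\emph{acyclic} if the arcs form no cycle.
\end{definition}

From now on negotiations are deterministic and acyclic. We fix a linear order $<$
on $N$, with greatest element $n_f$, such that $n<\X(n,a,r)$ for every arc.

A \emph{marking} is either a map $x\colon A\to N$, in which case agent $a$
\emph{waits at} $x(a)$, or the special \emph{final marking} $x_f$. At the
\emph{initial marking} $x_0$ all agents wait at $n_0$. A marking \emph{enables}
$n$ if all parties of $n$ wait at $n$. Then the \emph{step} $(n,r)$ can occur for
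each $r\in R_n$. If $n=n_f$, it leads to $x_f$. Otherwise it moves each
$a\in P_n$ to $\X(n,a,r)$ and leaves the other agents where they are. So
\emph{agents only move upwards}, and no atom occurs twice in a sequence of steps.

A marking is \emph{reachable} if some sequence of steps leads to it from $x_0$.
A \emph{completion} of a marking $x$ is a sequence of steps leading from $x$ to
$x_f$, and a \emph{large step} is a completion of $x_0$. We write $\trf{\sigma}$
for the composition of the transformers along a sequence $\sigma$.

\begin{definition}
A negotiation is \emph{sound} if (a) each atom is enabled by at least one
reachable marking, and (b) each reachable marking has a completion. We abbreviate
``sound deterministic acyclic negotiation'' to \emph{SDAN}.

For $t\in R_{n_f}$, let $\trf{\N,t}$ be the union of the $\trf{\sigma}$ over all
large steps $\sigma$ ending with $(n_f,t)$. Two SDANs are \emph{equivalent} if
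their final atoms have the same outcomes and these relations agree. A
\emph{summary} of $\N$ is an equivalent negotiation with one atom.
\end{definition}

\section{Reduction Rules}
\label{sec:rules}

Following \cite{ED13}, we say that $(n,r)$ \emph{unconditionally enables} an atom
$m$ if $P_m\subseteq P_n$ and $\X(n,a,r)=m$ for all $a\in P_m$. In the rules below
a modified outcome keeps its name, so that we can follow it through a reduction.

\begin{definition}[Merge rule]\mbox{}

\noindent{\bf Guard:} An atom $n\neq n_f$ has outcomes $r\neq s$ with
$\X(n,a,r)=\X(n,a,s)$ for all $a\in P_n$.

\noindent{\bf Action:} Set $\trf{n,r}\leftarrow\trf{n,r}\cup\trf{n,s}$ and delete
the outcome $s$.
\end{definition}

\begin{definition}[D-shortcut rule]\mbox{}

\noindent{\bf Guard:} $(n,r)$ unconditionally enables an atom $m\neq n_f$ with
$R_m=\{t\}$.

\noindent{\bf Action:}
\begin{tabular}[t]{ll}
(1) & Set $\X(n,a,r)\leftarrow\X(m,a,t)$ for all $a\in P_m$.\\
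(2) & Set $\trf{n,r}\leftarrow\trf{n,r}\trf{m,t}$.\\
(3) & Remove $m$ if no arc leads to it any more.
\end{tabular}

\smallskip
\noindent We call this an \emph{inner} d-shortcut \emph{at} $(n,r)$. The
\emph{closing} d-shortcut applies if $N$ has just the two atoms $n_0\neq n_f$ and
$R_{n_0}=\{r\}$. It replaces them by one atom with the outcomes $t\in R_{n_f}$ and
the transformers $\trf{n_0,r}\trf{n_f,t}$.
\end{definition}

These are the rules of \cite{ED13}, with the treatment of $n_f$ made explicit.
Final outcomes cannot be merged, because equivalence has to preserve them. So if
there are several, the last step of a reduction must be exempt from the condition
that the absorbed atom has one outcome. The closing d-shortcut is that step. It is
an instance of the general shortcut rule of \cite{ED13}, and of its d-shortcut
rule when $|R_{n_f}|=1$.

We first record what the rules do to a completion. Soundness is not needed here.

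\begin{lemma}
\label{lem:contract}
Let $\N'$ arise from $\N$ by a merge, or by an inner d-shortcut without
action~(3). Let $\sigma$ be a completion in $\N$ of an arbitrary marking $x$.
Define its \emph{contraction} $\sigma'$ as follows, in the notation of the rules.
\begin{itemize}
\item Merge: replace $(n,s)$, if present, by $(n,r)$.
\item D-shortcut: if $\sigma$ contains $(n,r)$, then it contains $(m,t)$ later on;
delete $(m,t)$. Otherwise change nothing.
\end{itemize}
Then $\sigma'$ is a completion of $x$ in $\N'$, and
$\trf{\sigma}\subseteq\trf{\sigma'}$.
\end{lemma}
\begin{proof}
This is immediate except for a d-shortcut with $(n,r)$ in $\sigma$. After $(n,r)$
all parties of $m$ wait at $m$. So $(m,t)$ occurs later, and no step in between
involves a party of $m$. We can therefore move $(m,t)$ directly behind $(n,r)$
without changing $\trf{\sigma}$. Together, these two steps act on markings and
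states exactly as $(n,r)$ does in $\N'$. \qed
\end{proof}

\begin{lemma}
\label{lem:correct}
Each rule turns an SDAN $\N$ into an equivalent SDAN $\N'$.
\end{lemma}
\begin{proof}
This is clear for the closing d-shortcut. In the other cases all arcs still lead
upwards, so $\N'$ is deterministic and acyclic. Leave out action (3) for now.
A sequence of steps of $\N'$ can be \emph{expanded} to one of $\N$ between the same
markings: replace $(n,r)$ by either $(n,r)$ or $(n,s)$ after a merge, and by
$(n,r)(m,t)$ after a d-shortcut. Its transformer is the union of those of its
expansions. Together with Lemma~\ref{lem:contract}, this gives
$\trf{\N',u}=\trf{\N,u}$ for all $u\in R_{n_f}$.

A reachable marking of $\N'$ is reachable in $\N$ by expansion, and so has a
completion in $\N'$ by contraction. Every atom occurs in some large step of $\N$,
and also in its contraction, with the possible exception of $m$. If some arc of
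$\N'$ still leads to $m$, then its source can occur and send an agent to $m$, after
which every completion contains $m$. Otherwise no agent ever reaches $m$, and
action (3) removes it without affecting the behavior. So $\N'$ is sound. \qed
\end{proof}

\section{Completeness and complexity}
\label{sec:main}

We show first that some rule is always applicable, and then count the
applications. For a marking $x\neq x_f$, let $\min x$ be the least atom at which
some agent waits.

\begin{lemma}
\label{lem:min}
In an SDAN, every reachable marking $x\neq x_f$ enables $\min x$.
\end{lemma}
\begin{proof}
Otherwise some party of $\min x$ waits at a greater atom. Agents only move upwards,
so $\min x$ can never occur, and the agents waiting there are stuck. Hence $x$ has
no completion, contradicting soundness. \qed
\end{proof}

\begin{lemma}
\label{lem:two}
Let $r,s$ be outcomes of an atom $n\neq n_f$ of an SDAN, and suppose that
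\[
D=\{a\in P_n\mid \X(n,a,r)\neq\X(n,a,s)\}
\]
is nonempty. Let $m$ be the least of the atoms $\X(n,a,r)$ and $\X(n,a,s)$ with
$a\in D$. Then $m\neq n_f$, and $(n,r)$ or $(n,s)$ unconditionally enables $m$.
\end{lemma}
\begin{proof}
By symmetry, assume that $m=\X(n,d,r)<\X(n,d,s)$ for some $d\in D$. In particular
$m\neq n_f$. Take a reachable marking that enables $n$, and let $x$ and $y$ be its
successors under $(n,r)$ and $(n,s)$. These markings are reachable and satisfy
\begin{equation}
\tag{$*$}
\begin{array}{ll}
x(a)=y(a) & \text{ for } a\notin D,\\
x(a)=\X(n,a,r)\geq m \ \text{ and } \ y(a)=\X(n,a,s)\geq m & \text{ for } a\in D.
\end{array}
\end{equation}
Suppose that $k=\min x$ is smaller than $m$. By Lemma~\ref{lem:min}, $x$ enables
$k$. By $(*)$, no party of $k$ is in $D$, and so $y$ enables $k$ too. Let $k$ occur
at both markings with the same outcome, and call the results $x$ and $y$ again.
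This preserves $(*)$. Since agents only move upwards and $x(d)=m$, after finitely
many repetitions we have $\min x=m$, and then $\min y\geq m$ by $(*)$.

Now apply Lemma~\ref{lem:min} to both markings. The marking $x$ enables $m$. The
marking $y$ does not, because the party $d$ of $m$ waits elsewhere, and therefore
$\min y>m$. So every $a\in P_m$ satisfies $x(a)=m<y(a)$. By $(*)$, this implies
$a\in D\subseteq P_n$ and $\X(n,a,r)=m$. \qed
\end{proof}

\begin{theorem}
\label{thm:irred}
The merge rule or the d-shortcut rule applies to every SDAN with more than one
atom.
\end{theorem}
\begin{proof}
Suppose that some atom other than $n_f$ has two outcomes. Let $n$ be the greatest
such atom, and pick two of its outcomes. If they cannot be merged, then by
Lemma~\ref{lem:two} one of them unconditionally enables an atom $m\neq n_f$. Since
$m>n$, the atom $m$ has a single outcome, and an inner d-shortcut applies.

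Suppose now that every atom other than $n_f$ has a single outcome. By soundness
$n_0\neq n_f$. Let $r$ be the outcome of $n_0$. By Lemma~\ref{lem:min}, the marking
after $(n_0,r)$ enables some atom $m$. Since $P_{n_0}=A$, this means that $(n_0,r)$
unconditionally enables $m$. If $m\neq n_f$, an inner d-shortcut applies. If
$m=n_f$, then no third atom can ever occur. So $N=\{n_0,n_f\}$ by soundness, and
the closing d-shortcut applies. \qed
\end{proof}

The bounds of \cite{ED13} are expressed by the following quantities.

\begin{definition}
For an SDAN $\N$, let $\shoc(n,r)+1$ be the least length of a large step that
contains $(n,r)$, and let
\[
\Shoc(\N)=\sum_{n\in N}\sum_{r\in R_n}\shoc(n,r), \qquad
\Out(\N)=\sum_{n\neq n_f}|R_n| .
\]
\end{definition}

\begin{theorem}
\label{thm:main}
Apply the two rules to an SDAN $\N$, in any order, for as long as possible. This
takes at most $\Out(\N)$ merges and at most $\Shoc(\N)$ d-shortcuts, and ends with
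a summary of $\N$.
\end{theorem}
\begin{proof}
We may assume that $\N$ has more than one atom, so that $\Out(\N)\geq 1$. A merge
decreases $\Out$ and a d-shortcut does not increase it, which gives the first
bound.

For the second, replay the merges and inner d-shortcuts without action (3). The
atoms left in place do not affect the guards of these steps. Fix an outcome $r$ of
an atom $n\neq n_f$ of $\N$. Take a shortest large step of $\N$ containing $(n,r)$,
and let $\sigma$ be its suffix starting with $(n,r)$. This is a completion of some
marking, of length at most $\shoc(n,r)+1$. At each rule application, replace
$\sigma$ by its contraction (Lemma~\ref{lem:contract}). A contraction never deletes
the first step. So, as long as the outcome $r$ of $n$ exists, $\sigma$ starts with
$(n,r)$ and ends with a step of $n_f$, and has length at least $2$. Its length
never grows, and drops by one with every d-shortcut at $(n,r)$. Hence there are at
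most $\shoc(n,r)-1$ inner d-shortcuts at $(n,r)$. Summing up and adding the closing
one, we get at most $\Shoc(\N)-\Out(\N)+1\leq\Shoc(\N)$ d-shortcuts.

So the reduction stops. Its result is an SDAN equivalent to $\N$ by
Lemma~\ref{lem:correct}, and has one atom by Theorem~\ref{thm:irred}. \qed
\end{proof}

Since $\shoc(n,r)<|N|$, the proof bounds the total number of rule applications by
$|N|\cdot\Out(\N)$. The guards are checked by inspecting $\X$, whose table never
grows. If transformers are stored as expressions with shared subexpressions, then
each application adds one union or composition (the closing one adds one per final
outcome). So the summary is computed in polynomial time.

\begin{remark}
The count in \cite{ED13} uses $\Shoc$ as a decreasing potential. We count outcome
by outcome because $\Shoc$ can increase. Take one agent and the two large steps
$n_0\,m\,n_f$ and $n_0\,k_1k_2k_3\,m\,n_f$, where only $n_0$ has a choice. The
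d-shortcut of $m$ at the first outcome of $n_0$ raises $\Shoc$ from $26$ to $27$.
\end{remark}

\section{Conclusions}
\label{sec:conc}

The completeness of the merge and d-shortcut rules for SDANs follows from a
comparison of two outcomes of one atom. The proof also locates the next reduction:
at the last choice, it suffices to compare two rows of the table of $\X$ and take
the least entry in which they differ.

We have not treated the separate statement on weakly deterministic negotiations
\cite[Theorem~4]{ED13}, where $\X$ takes sets of atoms as values and no polynomial
bound is claimed. With the rules as printed there, it needs an amendment. Take
agents $a,b,c$, and atoms $n_1,n_2$ with parties $\{a,b\}$ and $\{a,c\}$, each with
one outcome leading to $n_f$. Let one outcome of $n_0$ send $a,b$ to $\{n_1\}$ and
$c$ to $\{n_2,n_f\}$, and let the other send $a,c$ to $\{n_2\}$ and $b$ to
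$\{n_1,n_f\}$. This negotiation is sound, acyclic and weakly deterministic. The only
applicable reductions are the shortcuts of $n_1$ and of $n_2$, and each leaves
behind an atom that can neither occur nor be removed.

\medskip
\noindent{\bf\em Related work.}
The model, the rules, and the statements and bounds of Theorems~\ref{thm:irred}
and~\ref{thm:main} are due to Esparza and Desel \cite{ED13}. So are three ideas that
we have kept: the commutation argument behind Lemmas~\ref{lem:contract}
and~\ref{lem:correct}, measuring an outcome by the length of a run, and executing
the same steps after two different outcomes (step (a1) of their Lemma~1).
Topological orders are also a standard tool for acyclic negotiations. They appear in
the proof of \cite[Theorem~4]{ED13}, whose opening argument corresponds to the
second case of Theorem~\ref{thm:irred}, and in the study of soundness by Esparza,
Kuperberg, Muscholl and Walukiewicz \cite{EKMW18}. We claim no novelty for
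Lemma~\ref{lem:min}. Our contribution is to stop the common execution at the least
atom of disagreement, which identifies the unconditionally enabled atom, and to do
so at the last choice, which makes an analysis of irreducible negotiations
unnecessary.

The acyclic theorem is the base case of the reduction of cyclic deterministic
negotiations, given in \cite{ED14} and corrected in the journal version by Desel,
Esparza and Hoffmann \cite{DEH19}. Esparza and Hoffmann \cite{EH16} carry the rules
over to free-choice workflow nets. To our knowledge, the treatments of the acyclic
case in \cite{DEH19,EH16} follow the plan of \cite{ED13}, and likewise count by
lengths of runs. Esparza, Muscholl and Walukiewicz \cite{EMW17} obtain polynomial
algorithms for summaries and other analyses from a decomposition of sound
deterministic negotiations, which rests on a domination lemma for cycles. These
works also cover cyclic systems, to which our argument does not apply.

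\end{document}
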